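# A short proof of the convergence of primary field correlations in the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak, Hongler and Izyurov proved that mixed correlations of spins, disorders, energies and fermions in the critical Ising model have conformally covariant scaling limits in finitely connected domains with wired, free, plus or minus boundary arcs. We give a shorter proof, with the same explicit constants and no regularity assumption on the boundary. One observable, the correlation of a fermion with a single spin and a single disorder, identifies the boundary conditions and supplies the kernels needed at branch points and rough boundary points. Self-duality and correlation inequalities fix the normalizations.

## 1. Introduction

### 1.1. Background

Conformal field theory predicts that suitably rescaled correlations of the critical planar Ising model have conformally covariant limits [BPZ]. The rigorous theory in general domains began with the fermionic observables of Smirnov [Smi] and Chelkak–Smirnov [CS]. Energy correlations were treated in [HS, Hon], and spin correlations in simply connected domains in [CHI15]. Observables for multiply connected domains and for free arcs were studied in [CI, Izy].

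Chelkak, Hongler and Izyurov [CHI] unified and extended these results. Their proof occupies Sections 2–5, part of Section 6 and an appendix of their paper, and it imports several theorems from [CS] and [Izy]. Other approaches to spin correlations use bosonization [Dub], the convergence of FK loops [CF], or random-cluster arguments in place of explicit kernels [Mah1]. To our knowledge, none of them covers the general theorem.

Here we reprove the main results of [CHI], namely its Theorems 1.2 and 1.3, which contain its Theorem 1.1. We do not discuss the fusion rules, explicit formulae or SLE corollaries of that paper.

### 1.2. Main results: scaling limits of correlations

The even points of $\delta\mathbb Z^2$ are the vertices of the Ising lattice and the odd points are its faces. An edge $c$ of $\delta\mathbb Z^2$, joining a vertex $c^\circ$ to a face $c^\bullet$, is a *corner*. We identify it with its midpoint and put $\eta_c=e^{i\pi/4}\delta^{1/2}(c^\bullet-c^\circ)^{-1/2}$.

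Let $\Omega$ be a bounded finitely connected domain without one-point boundary components, with boundary divided into finitely many wired and free arcs. Let discrete domains $\Omega^\delta$ approximate it in the Carathéodory sense (Section 3.1). We write $\mathbb E$ for the Ising expectation in $\Omega^\delta$ at $\beta=\frac12\log(1+\sqrt2)$, where the wired spins of each boundary component are conditioned to agree.

For a set $\gamma$ of dual edges, let $\mu_\gamma=\exp(-2\beta\sum\sigma_x\sigma_y)$, the sum running over the edges $xy$ that cross $\gamma$. We denote it by $\mu_{u_1}\cdots\mu_{u_m}$ if $\partial\gamma=\{u_1,\dots,u_m\}$ modulo 2. The energy of an edge $e=xy$ is $\varepsilon_e=\sqrt2\sigma_x\sigma_y-1$, and the fermion at a corner is $\psi_c=\sigma_{c^\circ}\mu_{c^\bullet}$. Set
$$
\mathcal O=\prod_{i=1}^n\sigma_{v_i}\prod_{i=1}^m\mu_{u_i}\prod_{i=1}^s\varepsilon_{e_i}\prod_{i=1}^l\psi_{z_i},\qquad \Delta=\frac{n+m}8+s+\frac l2,
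$$
$$
C_{\mathcal O}=C_\sigma^{n+m}(2/\pi)^{s+l/2},\qquad C_\sigma=2^{1/6}e^{\frac32\zeta'(-1)}.
$$
We assume that $n+l$ and $m+l$ are even, as otherwise the correlation is zero. If $m+l>0$, then $\mathbb E[\mathcal O]$ is a two-valued function, defined up to one global sign. The next theorem holds for a suitable choice of that sign.

**Theorem 1.1.** *As $\delta\to0$,*
$$\delta^{-\Delta}\mathbb E[\mathcal O]=C_{\mathcal O}\langle\mathcal O\rangle_\Omega+o(1),$$
*uniformly over marked points that stay away from $\partial\Omega$ and from each other. The limit, given by (5.2), is real-linear in each $\eta_i=\eta_{z_i}$. For a conformal map $\varphi:\Omega\to\hat\Omega$,*
$$\langle\mathcal O\rangle_\Omega=\prod|\varphi'(v_i)|^{1/8}\prod|\varphi'(u_i)|^{1/8}\prod|\varphi'(e_i)|\cdot\langle\hat{\mathcal O}\rangle_{\hat\Omega},$$
*where $\hat{\mathcal O}$ is obtained by applying $\varphi$ to the marked points and replacing $\eta_i$ by $\eta_i\overline{\varphi'(z_i)}^{1/2}$.*

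**Theorem 1.2.** *Let $\mathcal B^\delta$ approximate boundary conditions $\mathcal B$ made of finitely many plus, minus and free arcs. If $\mathcal O$ contains only spins and energies, then*
$$\delta^{-\Delta}\mathbb E_{\mathcal B^\delta}[\mathcal O]=C_{\mathcal O}\langle\mathcal O\rangle_{\Omega,\mathcal B}+o(1),$$
*with the same uniformity and covariance. If $\mathcal B_1^\delta$ and $\mathcal B_2^\delta$ have the same free arcs and the same points separating plus from minus, then the ratio of their partition functions has a positive, conformally invariant limit.*

### 1.3. Outline of the argument and plan of the paper

We keep the general scheme of [CHI]: the reduction to Pfaffians, the boundary value problem with its uniqueness proof, and the Cauchy formula of [CIM]. The function $H$ is due to Smirnov. The a priori estimates adapt arguments of [CS] (see also [Par]), and the maximum principle for arbitrary degrees appears in [Che]. The cancellation of local factors at rough boundary points goes back to [HK]. We prove these ingredients in the form needed here.

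The savings come from four changes.

1. **One reference observable.** For $\mathbb E[\psi_z\sigma_v\mu_u]$, the function $H$ is minimal at $v$ and maximal at $u$. Testing against this observable identifies all boundary conditions, and it also serves as the boundary kernel. Related tests appear in [CHI] at the ends of free arcs and, with the FK observable, in [Mah2] and the work cited there. We need neither auxiliary subdomains nor an earlier convergence theorem.
2. **No explicit discrete $z^{-1/2}$.** The reference observable in a square replaces it. Pairing it with its own dual gives its normalization.
3. **One factorization lemma.** It normalizes both bulk and boundary spins. This removes the analysis of degenerating boundary value problems, the one-point function and the GHS inequality.
4. **FKG for denominators.** Their non-vanishing reduces to the two-point case, which is Hopf's lemma.

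Besides classical function theory and the Kadanoff–Ceva formalism, we use the following results.

- The Griffiths and FKG inequalities and the Edwards–Sokal coupling. The FK measure is denoted by $\mathbb P$.
- The RSW theorem [DHN]: a rectangle of given aspect ratio is crossed in the critical FK-Ising model with probability bounded away from 0 and 1, uniformly in its size and boundary conditions.
- Wu's asymptotics [MW]: in the full plane, $\mathbb E[\sigma_x\sigma_y]\sim C_\sigma^2(\delta/|x-y|)^{1/4}$ when $x-y$ is real and $|x-y|/\delta\to\infty$.
- Facts about simple random walk [LL]: the invariance principle, mean value and derivative estimates for harmonic functions, and the potential kernel asymptotics recalled in the Appendix.

Section 2 contains the combinatorics. Section 3 states two convergence theorems for fermions, and Section 4 proves them. Section 5 deduces the main results.

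## 2. Combinatorics of the model

### 2.1. Spins, disorders and s-holomorphic spinors

As in [CHI], $\Omega^\delta$ is a finite connected set of vertices bounded by disjoint simple dual loops. Delete the edges crossing free arcs. On each boundary component, merge the outer endpoints of the wired edges into one *wired vertex*. This gives a graph $G$ on the sphere whose Ising expectation is $\mathbb E$. Each free arc, or entirely free component, becomes one *free face*.

Vertices and faces of $G$ are *cells*. Wired vertices and free faces are *large*, and the other cells are *small*. A small cell has degree at most 4, and it is incident to a large cell if its degree is less than 4.

The corners of $G$ cut the sphere into *quads*, one around each edge. Consecutive sides of a quad are *neighbors*. Let $e^+(c)$ and $e^-(c)$ be the quads to the right and left of $c$, directed from $c^\circ$ to $c^\bullet$. A free arc is joined to its wired vertex by a single corner, whose two quads lie at the two ends of the arc.

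We recall the sign conventions of [KC]; see also [CCK]. Adding to $\gamma$ the dual edges around a vertex amounts to flipping the spin there. Hence $\mathbb E[\mu_\gamma\prod\sigma_{v_j}]$ depends only on $\partial\gamma$, up to sign. When a disorder moves along a dual edge, that edge is added to $\gamma$ modulo 2. When a spin crosses $\gamma$, the sign is reversed. The resulting function has the monodromy of $\prod(u_i-v_j)^{1/2}$.

**Definition 2.1.** For an even set $B$ of cells, let $\mathcal C_B$ be the double cover of the corner graph with nontrivial monodromy around every quad and every cell not in $B$. An *s-holomorphic spinor with insertions $B$* is a real function $X$ on $\mathcal C_B$ that changes sign between sheets and satisfies
$$X(c')+X(c'')=\sqrt2\,X(c)\tag{2.1}$$
whenever $c',c''$ are the two neighbors of $c$ in a quad.

If $\mathcal O$ is a product of spins and disorders at $B$, then $X(c)=\mathbb E[\psi_c\mathcal O]$ is such a spinor. Indeed, if the quad surrounds an edge $xy$ not crossed by $\gamma$, the two moves multiply the integrand by $\xi=\sigma_x\sigma_y$ and by $e^{-2\beta\xi}=\sqrt2-\xi$. If $xy$ is crossed, replace $\xi$ by $-\xi$.

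We sometimes allow a *jump* at $c$, meaning that different values $X(c^\pm)$ are used in the quads $e^\pm(c)$. Cutting along $c$ identifies spinors with insertions $B\triangle\{c^\circ,c^\bullet\}$ with spinors that have insertions $B$ and satisfy $X(c^-)=-X(c^+)$.

In the bulk, $\mathcal C_\varnothing$ is the cover on which $\eta$ is defined. This also holds around holes, since by Euler's formula filling a hole preserves the parity of the total number of cells and quads. Along a quad, $\eta$ turns by $\pi/4$ at each step. So (2.1) says that there is $F(e)\in\mathbb C$ with
$$X(c)=(2\delta/\pi)^{1/2}\operatorname{Re}\big(\bar\eta_cF(e)\big)\quad\text{on the four sides of the quad }e.\tag{2.2}$$
Away from insertions and jumps, $X$ is discrete harmonic on each of the four classes of equally directed corners (see the Appendix).

### 2.2. The Cauchy formula and the maximum principle

For spinors $X,Y$ on the same cover, let $\{X,Y\}$ be the 1-form with value $X(c)Y(c)$ on the directed corner $c$. By (2.1), the values on one pair of opposite sides of a quad are a rotation of the values on the other pair. Hence this form is closed.

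Suppose that, inside a counterclockwise loop $L$ of corners, $X$ has no jump and $K$ has the single jump $K(c^\pm)=\pm\kappa$. Summing over the enclosed quads gives
$$\oint_L\{X,K\}=2\kappa X(c).\tag{2.3}$$

Let $H$ be a primitive of $\{X,X\}$, so that $H(c^\bullet)-H(c^\circ)=X(c)^2\ge0$. By (2.2), on either diagonal $xy$ of a bulk quad,
$$H(y)-H(x)=\tfrac1\pi\operatorname{Im}\big(F(e)^2(y-x)\big).\tag{2.4}$$

**Lemma 2.2.** *Let $v$ be a vertex with no insertion and no jump at its corners, and let $v_1,\dots,v_d$ be its neighbors in $G$.*

1. *Either $H(v_j)<H(v)$ for some $j$, or $X$ vanishes on all quads at $v$.*
2. *If $d=4$, then $\sum_j(H(v_j)-H(v))\le0$. If $d\le3$, this remains true after adding $\frac12(H(u)-H(v))$, for any face $u$ incident to $v$.*
3. *If $d=4$ and all $H(v_j)\ge0$, then $H(u)\le CH(v)$ for every such face, with $C$ absolute.*

*The same holds for $-H$ with vertices and faces exchanged.*

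*Proof.* Let $X_1,\dots,X_d$ and $X_{d+1}=-X_1$ be the successive values of $X$ around $v$. By (2.1),
$$H(v)-H(v_j)=X_j^2+X_{j+1}^2-2\sqrt2X_jX_{j+1}.$$
Unless all $X_j$ vanish, there is $j$ with $X_j\ne0$ and $X_jX_{j+1}\le0$, which gives (1). The bound $\sum X_jX_{j+1}\le\cos(\pi/d)\sum X_j^2$ for antiperiodic sequences gives (2). By (1) and compactness of the unit sphere, $\sum X_j^2\le C\max_j(H(v)-H(v_j))$, which gives (3). ∎

Thus $H$ obeys the minimum principle away from inserted vertices and the maximum principle away from inserted faces. In particular, a spinor on all of $G$ with no jumps and no inserted face vanishes identically.

### 2.3. The Pfaffian formula

Let $A$ be an even set of vertices, possibly including wired ones. Put $\sigma_A=\prod_{v\in A}\sigma_v$ and $\langle\,\cdot\,\rangle_A=\mathbb E[\,\cdot\,\sigma_A]/\mathbb E[\sigma_A]$.

When two corners move without meeting, $c_1^\bullet-c_2^\circ$ and $c_1^\circ-c_2^\bullet$ contribute an even total number of turns along a loop, and an odd one along an exchange. Hence $\langle\psi_{c_1}\cdots\psi_{c_N}\rangle_A$ is an antisymmetric function of distinct corners lifted to $\mathcal C_A$. Its sign is fixed by the usual rule $\psi_c\psi_{c^\pm}=\pm1$. We have
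$$\langle\psi_{c_1}\cdots\psi_{c_N}\rangle_A=\operatorname{Pf}\big[\langle\psi_{c_i}\psi_{c_j}\rangle_A\big].\tag{2.5}$$
Indeed, by induction both sides have the same jumps as functions of $c_N$, so their difference vanishes by Section 2.2.

Disorders and energies reduce to fermions:
$$\mu_{c^\bullet}=\psi_c\sigma_{c^\circ},\qquad \varepsilon_e=\psi_c\psi_{c'}.\tag{2.6}$$
In the second identity, $e$ is the edge of the quad $e^+(c)$, and $c'$ is the side opposite to $c$, with $\eta_{c'}=-i\eta_c$. To check it, move the second fermion from $c^+$ to $c'$ through the side sharing $c^\bullet$. By (2.1), the successive values are $1$, $\sigma_x\sigma_y$ and $\sqrt2\sigma_x\sigma_y-1$.

## 3. Continuous observables and statements of convergence

### 3.1. Domains and charts

We assume that $\Omega^\delta\to\Omega$ in the Carathéodory sense, with the same numbers of boundary components and arcs. Each boundary component bounds a simply connected domain on the sphere containing $\Omega$. Its normalized Riemann map to the disc is the limit of the corresponding maps for $\Omega^\delta$. Convergence of the arcs means that the images of their endpoints converge.

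These maps define the prime end compactification $\overline\Omega$, and we use them to locate cells of $G$ near its boundary. By the Beurling projection theorem, uniformly in $\delta$,
$$\text{connected sets of small Euclidean diameter have small images under these maps.}\tag{3.1}$$

A *chart* maps a neighborhood of a boundary point or arc conformally into the closed upper half-plane, sending the boundary to $\mathbb R$. Holomorphic spinors are transported by $f\mapsto(f\circ\varphi)\sqrt{\varphi'}$. The square root is single-valued for any conformal map, since simple loops have odd rotation index.

All marked points, including the bulk points of $A$, may depend on $\delta$ and converge to distinct limits. Convergence along all such sequences implies locally uniform convergence and continuity of the limit.

### 3.2. The boundary value problem

Let $\Omega_A$ be the double cover of $\Omega\setminus A$ branched around the bulk points of $A$ and around the components whose wired vertex is in $A$. A *site* is a point of $\Omega$, a point of an open boundary arc, or a closed free arc with two endpoints.

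**Definition 3.1.** A holomorphic spinor $f$ on $\Omega_A$ is *admissible* at a site $q$ if the relevant condition below holds. Boundary conditions are read in a chart.

- If $q\in\Omega\setminus A$: $f$ is holomorphic at $q$.
- If $q\in\Omega\cap A$: $f=\Phi(z)/\sqrt{z-q}$, with $\Phi$ holomorphic and $\Phi(q)\in e^{i\pi/4}\mathbb R$.
- If $q$ is on an open wired (respectively free) arc: $f$ extends holomorphically and is real (respectively imaginary) on $\mathbb R$.
- If $q=[a,b]$ is a free arc: $f=\Phi(z)/\sqrt{(z-a)(z-b)}$, with $\Phi$ holomorphic near $[a,b]$, real on $\mathbb R$, and $\Phi(a)+\Phi(b)=0$.

These conditions are real-linear and conformally invariant. In accordance with (2.4), put $h=\frac1\pi\operatorname{Im}\int f^2dz$. On each open arc, $h$ is constant and its inner normal derivative is $f^2/\pi$. Its value on a free arc exceeds the values on the two adjacent wired arcs by
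$$\Phi(a)^2/(b-a)\quad\text{and}\quad\Phi(b)^2/(b-a).\tag{3.2}$$

**Proposition 3.2.** *A spinor admissible at every site is zero.*

*Proof.* By (3.2), $h$ is single-valued around the boundary components. Near $q\in A$, it is a nonnegative multiple of $\log|z-q|$ plus a harmonic function. So $h$ attains its supremum on an open arc. If $f\not\equiv0$, Hopf's lemma gives $f^2<0$ along every such arc. The arc is therefore free, and $f$ has no zero on it.

It cannot be an entire component, because $f\sqrt{dz}$ changes sign around such a component. If it is $(a,b)$, then $\Phi(a)+\Phi(b)=0$ forces $\Phi(a)=\Phi(b)=0$. By (3.2), the supremum is then also attained on a wired arc, a contradiction. ∎

### 3.3. Sources and the convergence theorems

A *source* is a sequence of corners $c$ of one of the following types. Each has a limiting position $p$, a singular part $k$, and a functional $\ell$ on spinors admissible at $p$.

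| Type | Corner and position | $k(z)$ | $\ell(f)$ |
|---|---|---|---|
| fermion | $c\to p\in\Omega\setminus A$, with $\eta_c=\eta$ fixed | $\bar\eta/(z-p)$ | $\operatorname{Re}(\bar\eta f(p))$ |
| disorder | $c^\circ\in A$, $c^\bullet=c^\circ+\delta$, $c\to p\in\Omega$ | $e^{-i\pi/4}/\sqrt{z-p}$ | $e^{-i\pi/4}\Phi(p)$ |
| arc | $c^\circ$ wired, $c^\bullet$ a free arc, $p=[a,b]$ | $\sqrt{b-a}/\sqrt{(z-a)(z-b)}$ | $\Phi(b)/\sqrt{b-a}$ |
| point | $c^\circ$ wired, $c^\bullet$ small, $p$ on an open wired arc | $1/(z-p)$ | $f(p)/2$ |

The last two rows are read in a fixed chart, and we call these *boundary sources*. By the residue theorem, in all cases
$$\ell(f)=\frac1{2\pi}\operatorname{Im}\int_Lfk\,dz,\tag{3.3}$$
where $L$ is a counterclockwise circle or cross-cut around $p$. The right side does not change if a spinor admissible at $p$ is added to $k$.

Sources are lifted to $\mathcal C_A$ by choosing a lift to $\mathcal C_\varnothing$ and a sheet of $\Omega_A$, and $k$ is taken on that sheet. For a disorder source we take the branch of $\sqrt{z-c^\circ}$ with $\eta_c\sqrt{c-c^\circ}\in e^{i\pi/4}\mathbb R_+$.

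**Theorem 3.3.** *For each source there is a unique spinor $f$ that is admissible off $p$ and such that $f-k$ is admissible at $p$. There are also nonzero reals $\kappa=\kappa^\delta$ such that, for two sources with disjoint positions,*
$$\kappa_1\kappa_2\langle\psi_{c_1}\psi_{c_2}\rangle_A\longrightarrow\ell_2(f_1).$$
*For fermion sources on opposite sides of one quad, the limit is $\ell_2(f_1-k_1)$ instead. The factors have the following properties.*

- *For a fermion source, $\kappa=(2\delta/\pi)^{-1/2}$.*
- *For a disorder source, $\kappa=\pm1$ depends only on $\delta$.*
- *For a boundary source, $\kappa$ does not depend on $A$, and $\kappa=\pm1$ for an arc.*

*Finally, $\ell_2(f_1)\neq0$ if $A=\varnothing$ and both are boundary sources at the same wired vertex.*

For a disorder source, $h$ is single-valued around all other singularities, hence around $p$. So the residue of $f^2$ is imaginary, which forces
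$$f(z)=e^{-i\pi/4}(z-p)^{-1/2}\big(1+2\mathcal A(p)(z-p)+\dots\big).$$
This defines $\mathcal A$. By uniqueness, $f$ is conformally covariant, and a Taylor expansion gives
$$\mathcal A_\Omega(p)=\mathcal A_{\hat\Omega}(\varphi(p))\varphi'(p)+\tfrac18\varphi''(p)/\varphi'(p).\tag{3.4}$$

**Theorem 3.4.** *If $v\in A$ tends to $p\in\Omega$ and $v'=v+(1\pm i)\delta$, then*
$$\mathbb E[\sigma_{v'}\sigma_{A\setminus v}]/\mathbb E[\sigma_A]=1+\operatorname{Re}\big(\mathcal A(p)(v'-v)\big)+o(\delta).$$

## 4. Proofs of the convergence theorems

### 4.1. A priori estimates

From now on $X$ is a sequence of s-holomorphic spinors indexed by $\delta$, and $W\subset\overline\Omega$ is open. We use three terms.

- $X$ is *regular* in $W$ if, on each compact subset, small cells eventually carry no insertions and their corners carry no jumps.
- $X$ is *bounded* in $W$ if it is regular and each point has a neighborhood on which the oscillation of $H$ stays bounded.
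- $X$ *converges* to $f$ in $W$ if it is bounded and $F\to f$ locally uniformly in $W\cap\Omega$.

A *limit* means a subsequential limit. If there is a jump at the corner joining a free arc to its wired vertex, the two adjacent wired arcs get separate values of $H$.

A *contour* around a bulk point is a path of corners following a small circle. For a boundary point or closed free arc $q$, take two points of $\Omega$ close to the open arcs on either side of $q$. Join them in $\Omega$ by a curve passing around $q$, and continue from each along a shortest segment to $\partial\Omega^\delta$. A contour around $q$ is a path of corners following this cross-cut, from one large cell to another. By (3.1), every neighborhood of $q$ contains one.

**Lemma 4.1.** *Let $X$ and $Y$ be bounded in $W$.*

1. *A subsequence of $X$ converges to a holomorphic $f$, and locally $H\to h$ up to constants. On each open arc, $h$ has a constant boundary value, which is the limit of $H$ at the corresponding large cell.*
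2. *If $f=0$, the oscillation of $H$ tends to zero near each point of $W$.*
3. *The sum $X+Y$ is bounded. If $X\to f$ and $Y\to g$, then $\int_L\{X,Y\}\to\frac1\pi\operatorname{Im}\int_Lfg\,dz$ for contours $L$ in $W$.*

*Proof.* Suppose that $H$ oscillates by $M$ in a disc of radius $r\ge C\delta$ inside $\Omega^\delta$. By Lemma 2.2(2) and Caccioppoli's inequality, its Dirichlet energies on the vertices and on the faces of the concentric disc of radius $r/2$ are $O(M^2)$. By (2.4), this means $\delta^2\sum|F|^4=O(M^2)$. The mean value inequality for $X$ then gives
$$X^2\le C\delta M/r\quad\text{at the center.}\tag{4.1}$$
Hence $F$ is locally bounded and, by harmonicity, equicontinuous. Pairing $X$ with the spinors whose $F$ is constant shows that each limit $f$ satisfies Morera's condition. By (2.4), $H\to h$.

Next work near a point of an open arc, with large cell $I$. Let $d(x)=\delta+\operatorname{dist}(x,\partial\Omega^\delta)$. Consider the walk that moves from a small vertex to each neighbor with weight 1 and, if the degree is less than 4, to an incident large cell with weight $\frac12$. Stop it at large cells. By Lemma 2.2(2), $H$ is a supermartingale along this walk, and a submartingale along the analogous walk on faces.

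Both are simple random walks until they meet the boundary, and simple random walk circles a dyadic annulus with probability bounded below. So each walk is stopped with probability bounded below in every dyadic annulus around $x$ crossed by the boundary. It therefore travels a small fixed distance $\rho$ with probability $O((d(x)/\rho)^\alpha)$, for some $\alpha>0$. By (3.1), $I$ is the only large cell it can reach before that.

Optional stopping bounds $H-H(I)$ below on vertices and above on faces. Since $H(c^\circ)\le H(c^\bullet)$, we obtain the first of the estimates
$$|H-H(I)|\le Cd^\alpha,\qquad X^2\le C\delta\,d^{\alpha-1}.\tag{4.2}$$
The second follows from the first by (4.1), or directly when $d=O(\delta)$. The first estimate completes the proof of (1).

By (4.1) and (4.2), $\sum_{c\in L}X(c)^2$ is bounded for each contour $L$, and it tends to zero if $f=0$. By the minimum and maximum principles, this sum dominates the oscillation of $H$ inside a small contour around any point of $W$. This proves (2). Applied to $X+Y$, it also proves that the sum is bounded. The last claim follows from (1) for $X\pm Y$, by polarization. ∎

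**Lemma 4.2** (Harnack principle). *Let $W$ be connected and meet the boundary only in open wired arcs. Let $X$ be regular in $W$, with $H\ge0$. If $H$ stays bounded at vertices tending to some $z_0\in W\cap\Omega$, then $X$ is bounded in $W$. For $W\subset\Omega$, the same holds for $-H$ and faces.*

*Proof.* Take concentric discs or half-discs $N\Subset N'\Subset W$ and a face in $N$ at which $H=M$. By the maximum principle, there is a dual path $\tau$ from this face to the outside of $N'$ along which $H\ge M$. By Lemma 2.2(3), $H\ge M/C$ at the small vertices incident to faces of $\tau$.

Fix a ball in $\Omega\cap(N'\setminus\overline N)$. From each of its vertices, the vertex walk hits such a small vertex before leaving $N'$ with probability bounded below.

- For discs, it suffices that the walk circles $N$ within the annulus.
- For half-discs, the walk reaches either wired side of the half-annulus, without leaving it, with probability bounded below. A path to the left side and a path to the right side together separate $N$ from the outside of $N'$. So $\tau$ crosses all paths of at least one of these two kinds.

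Since $H$ is a nonnegative supermartingale, $H\ge M/C'$ on the vertices of the ball. The walk from $z_0$ hits the ball within $W$ with probability bounded below, so $M\le C''H(z_0)$. ∎

### 4.2. The reference observable and the boundary conditions

For a vertex $v$ and a face $u$, put $Z_{v,u}(c)=\mathbb E[\psi_c\sigma_v\mu_u]$. It does not vanish at the corners of $v$ or of $u$. By Lemma 2.2, it satisfies
$$H(v)\le H\le H(u)\quad\text{on all of }G.\tag{4.3}$$

**Lemma 4.3.** *Assume one of the following.*

- *(a) $v$ is wired and $u$ is free. In this case put $p=\varnothing$.*
- *(b) $v$ is wired, and $u$ is small and tends to a point $p$ of $\Omega$ or of an open wired arc.*
- *(c) $u$ is free, and $v$ is small and tends to $p\in\Omega$.*

*Then a multiple of $Z_{v,u}$ is bounded in $\overline\Omega\setminus p$ and has only nonzero limits $g$. Off $p$, one has $g^2>0$ on the open arcs of $v$ if $v$ is wired, and $g^2<0$ on the open arc of $u$ if $u$ is free.*

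*Proof.* In case (a), normalize by $H(v)=0$ and $H(u)=1$.

In case (b), fix a bulk point $z_0\ne p$ near $p$. Lemma 2.2(1) gives $H(z_0)>H(v)$, so we can normalize by $H(v)=0$ and $H(z_0)=1$. Lemma 4.2, in a punctured neighborhood of $p$, bounds $H$ on each small contour around $p$. The maximum principle bounds it outside the contour. Case (c) is dual.

In each case $h$ is nonconstant by Lemma 4.1(1). The signs of $g^2$ follow from (4.3) and Hopf's lemma. ∎

**Lemma 4.4.** *Let $X$ be defined near a site $q$, with no jumps and no insertions there other than vertices of $A$. Suppose that $X$ is bounded near a small contour $L$ around $q$. Then $X$ is bounded inside $L$, except at $q$ if $q\in\Omega\cap A$, and its limits are admissible at $q$.*

*Proof.* Suppose that $q\in\Omega\cap A$. The maximum principle gives $H\le C$ inside $L$, and Lemma 4.2 applied to $C-H$ gives boundedness off $q$. The limit $h$ is single-valued, harmonic and bounded above in a punctured disc. So it is a nonnegative multiple of $\log|z-q|$ plus a harmonic function, which is the required condition on $f$.

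At all other sites, boundedness follows from the minimum and maximum principles. Admissibility is then clear in the bulk.

On an open arc, take a reference observable $Z\to g$ for which $g^2$ has the sign given by Lemma 4.3. Apply Lemma 4.1(1) to $X+tZ$, $t\in\mathbb R$. By Schwarz reflection, $(f+tg)^2$ extends across the arc and is real on it. Hence so does $fg$. Since $g$ is nonvanishing and real on a wired arc, and nonvanishing and imaginary on a free arc, $f$ is admissible.

Finally, let $q=[a,b]$ be a free arc, and let $c$ be its corner at the wired vertex. Take $Z=Z_{c^\circ,c^\bullet}$, viewed as having the jump $Z(c^\pm)=\pm1$. Along a subsequence, $Z\to g$ and $X(c)\to x$. The functions $h$ of $f$ and of $g$ are bounded, with piecewise constant boundary values, so $f^2$ and $g^2$ have at most simple poles at $a,b$. Thus the numerators $\Phi_f,\Phi_g$ of Definition 3.1 extend holomorphically near $[a,b]$ and are real on $\mathbb R$.

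For $X+tZ$, the increments of $H$ at the two ends of the arc are $(X(c)\pm t)^2$. By Lemma 4.1(1) and (3.2), the two numbers
$$(\Phi_f+t\Phi_g)^2(a),\qquad(\Phi_f+t\Phi_g)^2(b)$$
equal $(b-a)(x\pm t)^2$, with opposite signs. Comparing coefficients in $t$ gives $\Phi_g(a)^2=\Phi_g(b)^2=b-a$ and $(\Phi_f\Phi_g)(a)=-(\Phi_f\Phi_g)(b)$. Since $g$ has no zero on $(a,b)$,
$$\Phi_g(a)=\Phi_g(b)=\pm\sqrt{b-a}.\tag{4.4}$$
Therefore $\Phi_f(a)+\Phi_f(b)=0$. ∎

### 4.3. Kernels

**Proposition 4.5.** *For each source there is a spinor $K$ on $\mathcal C_A$ near $p$ with the single jump $K(c^\pm)=\pm\kappa$, where $\kappa$ is as in Theorem 3.3. It converges off $p$ to the sum of $k$ and a spinor admissible at $p$.*

*Proof.* **Fermion source.** The kernel is a discrete gradient of the potential kernel, as shown in the Appendix. Its limit is exactly $k$, and it vanishes at the corners opposite to $c$ in $e^\pm(c)$.

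**Disorder source.** Let $u=c^\bullet$. Let $Z$ be the normalized observable $Z_{w,u}$ of the square $|\operatorname{Re}(z-u)|+|\operatorname{Im}(z-u)|<1$ with wired boundary $w$. For any limit $g$, the function $h$ is positive and harmonic off $p$ and vanishes on the boundary. It is therefore a multiple of the Green function. By the central symmetry of the square,
$$g(z)=t\,e^{-i\pi/4}(z-p)^{-1/2}\big(1+O((z-p)^2)\big),\qquad t\in\mathbb R\setminus\{0\}.\tag{4.5}$$

We find $t$ by duality. Relation (2.1) is symmetric in vertices and faces. So the translate $Z^*$ of $Z$ by $-\delta$ is s-holomorphic, with an insertion at $c^\circ$. The translation multiplies $\eta$ by $\pm i$, so $Z^*\to\pm ig$. By symmetry, $|Z|$ takes the same value at the four corners of $u$, whence $|Z^*(c)|=|Z(c)|$.

View $Z$ as having an insertion at $c^\circ$ and a jump at $c$. Then (2.3) gives
$$2Z(c)^2=\Big|\oint\{Z^*,Z\}\Big|\longrightarrow\frac1\pi\Big|\operatorname{Im}\oint ig^2\,dz\Big|=2t^2.$$
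So the only possible limits of $Z/Z(c^+)$ are $\pm g/t$, and $g/t$ is determined by the Green function. Choose $\kappa=\pm1$ so that $K=\kappa Z/Z(c^+)$ converges to $g/t$. By translation invariance, $\kappa$ can be taken to depend only on $\delta$.

**Boundary source.** Take the normalized $Z_{c^\circ,c^\bullet}$ in $\Omega^\delta$, viewed as having no insertions and a jump at $c$. By Lemma 4.4, its limits $g$ are admissible off $p$, for $A=\varnothing$.

For an arc, (4.4) shows that $g-tk$ is admissible at $p$ with $t=\pm1$. For a point, $h\ge0$ vanishes on the boundary near $p$, except at $p$. So $h$ is a multiple of the Poisson kernel plus a function harmonic at $p$. Hence $g$, which is real on $\mathbb R$, has at most a simple pole. Again $g-tk$ is admissible for some real $t$, and $t\ne0$ by Proposition 3.2.

The same proposition determines $g/t$, and the normalization of $Z$ determines $t^2$. We take $K=\pm Z/|t|$, with signs chosen so that $K\to g/t$, and place it on the chosen sheet of $\Omega_A$ near $p$. ∎

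### 4.4. Proofs of Theorems 3.3 and 3.4

*Proof of Theorem 3.3.* Put $X(z)=\kappa\langle\psi_c\psi_z\rangle_A$. Then $X-K$ has no jump. Remove from $\overline\Omega$ small neighborhoods of $p$ and of the bulk points of $A$. Let $M-1$ be the oscillation of $H$ on the remaining set.

Apply Lemma 4.4 to $M^{-1/2}X$ at the sites disjoint from $p$, and to $M^{-1/2}(X-K)$ at $p$. Together with Lemma 4.1(3), this shows that $M^{-1/2}X$ is bounded off $p$ and the bulk points of $A$.

If $M\to\infty$ along a subsequence, then $M^{-1/2}K\to0$, so every limit of $M^{-1/2}X$ is admissible at all sites. It vanishes by Proposition 3.2. By Lemma 4.1(2), this contradicts the definition of $M$.

Hence $M$ is bounded. Every limit $f$ of $X$ is then admissible off $p$, with $f-k$ admissible at $p$. Such an $f$ is unique by Proposition 3.2, so $X\to f$.

Now take two sources. By (2.3), Lemma 4.1(3) and (3.3),
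$$\kappa_2X_1(c_2)=\tfrac12\int_L\{X_1,K_2\}\longrightarrow\ell_2(f_1),$$
where $L$ is a contour around $p_2$. For a boundary source, $L$ closes up at the wired vertex. If $c_1,c_2$ are opposite sides of a quad, then $K_1(c_2)=0$, and the same computation applies to $X_1-K_1$.

For the last claim, $X_1$ is a reference observable. By Lemma 4.3, $f_1$ does not vanish on the open arcs of its wired vertex, which settles the case where $p_2$ is a point. If $p_2$ is an arc and $\ell_2(f_1)=0$, then by (3.2) and (4.3) $h$ attains its minimum on $p_2$. Hopf's lemma gives $f_1^2>0$ there, which is impossible on a free arc. ∎

*Proof of Theorem 3.4.* Let $u=v+\delta$, and let $c,c'$ be the corners joining $u$ to $v,v'$. View $X(z)=\kappa\langle\psi_c\psi_z\rangle_A$ as having an insertion at $u$ and no jump. Then $|X(c)|=1$, and $|X(c')|$ is the ratio to be computed.

Let $Q,Q'$ be the translates of the disorder kernel that move its insertion from $u$ to $v,v'$. Each can be viewed as having an insertion at $u$ and a jump, with values $\pm1$, at $c$ or $c'$ respectively. By (2.3),
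$$|X(c')|=\left|\frac{\oint\{X,Q'\}}{\oint\{X,Q\}}\right|=\left|1+\frac{\oint\{X,Q'-Q\}}{\oint\{X,Q\}}\right|.$$
By (4.5), we may choose the signs so that $Q$ and $Q'$ both converge to
$$g^*=e^{i\pi/4}(z-p)^{-1/2}\big(1+O((z-p)^2)\big).$$
Discrete derivatives of converging harmonic functions converge. So, with $\theta=(v'-v)/\delta$, we have $\delta^{-1}(Q'-Q)\to-\theta\,\partial_zg^*$ near the contour. It remains to note that $\operatorname{res}_p(fg^*)=1$ and $\operatorname{res}_p(-f\,\partial_zg^*)=\mathcal A(p)$. ∎

## 5. Correlation functions and proofs of the main theorems

### 5.1. Spin correlations

**Lemma 5.1.** *For each $\epsilon>0$, the following holds when $r/R$ and $\delta/r$ are small enough. Let $D$ be the component of $\Omega^\delta\cap B(x,R)$ containing the vertex $x$, and let $A$ be an even set of vertices disjoint from $D$. Assume one of the following.*

- *(a) $B(x,R)$ lies in $\Omega^\delta$, and $y$ is a vertex within distance $r$ of $x$.*
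- *(b) All boundary edges at $D$ lead to one wired vertex $y$, one of them is within distance $r$ of $x$, and that boundary component has diameter greater than $3R$.*

*Then*
$$1\le\frac{\mathbb E[\sigma_x\sigma_y\sigma_A]}{\mathbb E[\sigma_x\sigma_y]\,\mathbb E[\sigma_A]}\le1+\epsilon.\tag{5.1}$$
*In case (a), $\mathbb E[\sigma_x\sigma_y]$ is within a factor $1+\epsilon$ of its full-plane value.*

*Proof.* The lower bound is Griffiths' inequality. Put $\rho=\sqrt{rR}$, and let $\Sigma$ be the outer vertex boundary of $D\cap B(x,\rho)$ in $G$. In case (b) it contains $y$. Let $\mathbb E'$ be the expectation after merging $\Sigma$ into one vertex. Merging increases correlations, and the merged vertex separates the graph. Hence
$$\mathbb E[\sigma_x\sigma_y\sigma_A]\le\mathbb E'[\sigma_x\sigma_y]\,\mathbb E'[\sigma_A].$$

Pass to the FK model, and regard lattice edges not incident to $D$ as open. By monotonicity and RSW, each of the annuli around $x$ with radii $(2r,\rho)$ and $(2\rho,R)$ contains an open circuit with probability at least $(1+\epsilon)^{-1/2}$. In case (b), such a circuit meets the complement of $\Omega^\delta$, so its vertices in $D$ are all connected to $y$ in $G$.

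Condition on the outermost circuit of the first annulus. The model inside it is obtained from $\mathbb E'$ by merging more vertices, so $\mathbb E[\sigma_x\sigma_y]\ge(1+\epsilon)^{-1/2}\mathbb E'[\sigma_x\sigma_y]$. Conditioning on the innermost circuit of the second annulus gives, in the same way, $\mathbb E[\sigma_A]\ge(1+\epsilon)^{-1/2}\mathbb E'[\sigma_A]$. This proves (5.1).

In case (a), $\mathbb E'[\sigma_x\sigma_y]$ does not depend on the domain, which gives the last claim. ∎

**Theorem 5.2.** *Let the even set $A$ consist of $n$ bulk points and any number of wired vertices. Then $U^\delta(A)=(C_\sigma\delta^{1/8})^{-n}\mathbb E[\sigma_A]$ converges to a positive limit $\langle\sigma_A\rangle_\Omega$. It is conformally covariant, with weight $\frac18$ at each bulk point.*

*Proof.* Multiply the estimate of Theorem 3.4 along lattice paths. This shows that
$$U^\delta(A)=(1+o(1))\,N^\delta\exp\int\operatorname{Re}\sum_{v\in A\cap\Omega}\mathcal A(v)\,dv,$$
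where $N^\delta$ does not depend on the positions of the bulk points. We must show that $N^\delta$ has a positive finite limit. It suffices to find, for each $\epsilon$, one configuration at which the upper and lower limits of $\log U^\delta$ are finite and differ by $O(\epsilon)$.

Write $\approx$ for equality up to a factor $1+O(\epsilon)$ for small $\delta$. Lemma 5.1 gives the following in turn.

1. For close bulk points with $x-y$ real, Wu's asymptotics gives $U^\delta(x,y)\approx|x-y|^{-1/4}$.
2. For close bulk points, $U^\delta(A\cup\{x,y\})\approx U^\delta(x,y)U^\delta(A)$. By induction, this settles all sets without wired vertices.
3. For $x$ close to a point of an open arc of the wired vertex $w$, we have $U^\delta(x,x')\approx U^\delta(x,w)U^\delta(x',w)$. This determines $(N^\delta)^2$ for the sets $\{x,w\}$.
4. For the same $x$ and $w\in A$, we have $U^\delta(A)\approx U^\delta((A\setminus w)\cup x)/U^\delta(x,w)$. Induction on the number of wired vertices completes the proof of convergence.

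By (3.4), covariance holds up to a factor $\lambda>0$ that does not depend on the positions. For rotations of the wired unit disc, $\lambda$ is a continuous positive character of the circle, so $\lambda=1$. Thus $\langle\sigma_0\sigma_y\rangle_{\mathbb D}$ depends only on $|y|$.

Step 1 and the last claim of Lemma 5.1 now give $\langle\sigma_x\sigma_y\rangle_\Omega\sim|x-y|^{-1/4}$ as $y\to x$, in every direction and every domain. So $\lambda=1$ for two bulk points and every conformal map. The relations of Steps 2–4 hold in both domains and give $\lambda=1$ in the remaining cases. ∎

### 5.2. Proofs of the main theorems

*Proof of Theorem 1.1.* Let $A=\{v_1,\dots,v_n,u_1-\delta,\dots,u_m-\delta\}$. By (2.6), $\mathcal O$ is the product of $\sigma_A$ with fermions at $m$ disorder sources and $2s+l$ fermion sources. List the two sources of each energy consecutively. For $i<j$, put $M_{ij}=\ell_j(f_i-k_i)$ if $i,j$ belong to the same energy, and $M_{ij}=\ell_j(f_i)$ otherwise. Define
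$$\langle\mathcal O\rangle_\Omega=\langle\sigma_A\rangle_\Omega\operatorname{Pf}[M_{ij}].\tag{5.2}$$
Convergence, with the stated constant and exponent, follows from (2.5) and Theorems 3.3 and 5.2. The factors $\kappa$ of the disorder sources affect only the global sign. The monodromy and permutation symmetries of the limit are inherited from the lattice.

By Proposition 3.2, the spinor $f^\eta$ of a fermion source extends real-linearly to all $\eta\in\mathbb C$. By the same proposition, each $M_{ij}$ is conformally invariant once every $\eta$ is replaced by $\eta\overline{\varphi'(p)}^{1/2}$. For the entries within one energy, this uses
$$\frac{\sqrt{\varphi'(z)\varphi'(p)}}{\varphi(z)-\varphi(p)}=\frac1{z-p}+O(z-p).$$

It remains to examine the dependence on the two parameters $\eta,\eta'$ of an energy. The Pfaffian is real-bilinear in them. The entry joining the two sources vanishes when $\eta'=\eta$ is a lattice value, because $(X-K)(c)=0$ in the proof of Theorem 3.3. Being a quadratic form that vanishes on four lines, it vanishes whenever $\eta'=\eta$.

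For $\eta'=\eta$ the matrix therefore has two equal rows. So the Pfaffian is proportional to $\operatorname{Im}(\bar\eta\eta')$. With $\eta'=-i\eta$, it does not depend on the direction of the edge $e$, and it acquires the factor $|\varphi'(e)|$ under $\varphi$. Theorem 5.2 supplies the remaining factors. ∎

*Proof of Theorem 1.2.* Form $G$ by wiring all plus and minus arcs. Around each wired vertex $w$, the prescribed sign changes at an even number of corners. These are boundary sources $c_1,\dots,c_{2q}$. Group them into consecutive pairs, and let $\gamma_j$ cross the wired edges between $c_{2j-1}^+$ and $c_{2j}$. Put $\gamma=\bigcup\gamma_j$, and let $s_w$ be the sign prescribed at $w$ off $\gamma$.

Write $\mathcal Z$ for the partition function of $G$ and $d$ for the number of wired vertices. Then
$$\frac{\mathcal Z_{\mathcal B^\delta}}{\mathcal Z}\,\mathbb E_{\mathcal B^\delta}[\mathcal O]=\mathbb E\Big[\mu_\gamma\mathcal O\prod_w\frac{1+s_w\sigma_w}2\Big]=2^{-d}\sum_S\Big(\prod_{w\in S}s_w\Big)\mathbb E[\mu_\gamma\sigma_S\mathcal O],\tag{5.3}$$
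where $S$ runs over sets of wired vertices. Terms with $|S|+n$ odd vanish.

Lift $c_{2j}$ by continuation from $c_{2j-1}^+$ along $\gamma_j$. Then $\psi_{c_{2j-1}}\psi_{c_{2j}}=\mu_{\gamma_j}$. Multiply (5.3) by $C_{\mathcal O}^{-1}\delta^{-\Delta}\prod_{i=1}^{2q}\kappa_i$. As in the previous proof, each term converges to an expression of the form (5.2), with $A=S\cup\{v_1,\dots,v_n\}$. The factors $\kappa_i$ do not depend on $S$ or $\mathcal O$.

Call the total limit $T_{\mathcal B}(\mathcal O)$. It is conformally covariant when the boundary charts are transported by $\varphi$. We claim that $T_{\mathcal B}(1)\ne0$. Granting this, the first assertion holds with
$$\langle\mathcal O\rangle_{\Omega,\mathcal B}=T_{\mathcal B}(\mathcal O)/T_{\mathcal B}(1).$$
For the second, $\mathcal B_1^\delta$ and $\mathcal B_2^\delta$ have the same point sources, and $|\kappa|=1$ for arcs. So the ratio of partition functions tends to $|T_{\mathcal B_1}(1)/T_{\mathcal B_2}(1)|$.

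To prove the claim, let $D_\gamma$ be the decreasing FK event that every open cycle crosses $\gamma$ an even number of times. In the Edwards–Sokal expansion of $\mathbb E[\mu_\gamma\,\cdot\,]$, spins must differ along open edges crossing $\gamma$ and agree along other open edges. This is possible exactly on $D_\gamma$, and then each cluster has two equally likely colorings. In particular, $\mathbb E[\mu_\gamma]=\mathbb P(D_\gamma)$.

Let $E$ be the decreasing event that no two wired vertices are connected. By RSW, $\mathbb P(E)$ is bounded below. Since $\bigcap_jD_{\gamma_j}\subset D_\gamma$, the FKG inequality gives
$$\frac{\mathcal Z_{\mathcal B^\delta}}{\mathcal Z}\ge2^{-d}\,\mathbb P(E\cap D_\gamma)\ge2^{-d}\,\mathbb P(E)\prod_{j=1}^q\mathbb E[\mu_{\gamma_j}].$$
By the last assertion of Theorem 3.3, each $|\kappa_{2j-1}\kappa_{2j}|\,\mathbb E[\mu_{\gamma_j}]$ has a positive limit. Hence $T_{\mathcal B}(1)\ne0$. ∎

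## Appendix. Harmonicity and the fermion kernel

Work on $\mathcal C_\varnothing$ over the full lattice. For neighboring corners, put $s(x,y)=\pm1$ if $y$ is a side of $e^\pm(x)$. Then $s(y,x)=-s(x,y)$. Define
$$\mathsf DY(x)=2^{-1/2}\sum_{y\sim x}s(x,y)Y(y).$$
By (2.1), $\mathsf DX(x)=X(x^+)-X(x^-)$ for an s-holomorphic $X$.

Expand $\mathsf D^2Y(x)$ over two-step paths. The four paths returning to $x$ each contribute $-\frac12Y(x)$. Each corner $x+\delta(\pm1\pm i)$ is reached once, with coefficient $\frac12$ and the same $\eta$. Every other corner is reached by two paths that enclose one cell or one quad, and these cancel by monodromy. Therefore
$$\mathsf D^2Y(x)=\tfrac12\sum_{\pm,\pm}\big(Y(x+\delta(\pm1\pm i))-Y(x)\big).$$
This proves the harmonicity stated in Section 2.1.

Fix a corner $c$. Let $\mathfrak a$ be the potential kernel of simple random walk on the class of $c$, centered at $c$ and extended by zero to the other classes. By [LL, Section 4.4], it vanishes at $c$, equals 1 at the four nearest points of the class, and is harmonic elsewhere. Moreover,
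$$\mathfrak a(x)=\tfrac2\pi\log(|x-c|/\delta)+\mathrm{const}+O(\delta^2/|x-c|^2).$$

Put $P=\mathsf D\mathfrak a$ on the corners perpendicular to $c$, and extend $P$ to the other sides of each quad by (2.1). Since $\mathsf DP=\mathsf D^2\mathfrak a$ vanishes off $c$, the only jump is at $c$. At the neighbors $y$ of $c$ we have $P(y)=s(c,y)/\sqrt2$. Hence $P(c^\pm)=\pm1$, and $P$ vanishes at the two corners opposite to $c$.

A corner $y$ perpendicular to $c$ has two neighbors $x_1,x_2$ in the class of $c$. Label them so that $s(x_1,y)=1$. Checking the two possible directions of $y$ gives $x_2-x_1=\sqrt2\,\delta\,\bar\eta_c\bar\eta_y$. So, at a fixed distance from $c$,
$$P(y)=\frac{\mathfrak a(x_2)-\mathfrak a(x_1)}{\sqrt2}=\frac{2\delta}\pi\operatorname{Re}\frac{\bar\eta_y\bar\eta_c}{y-c}+O(\delta^2).$$
By (2.2), $K=(2\delta/\pi)^{-1/2}P$ converges to $\bar\eta_c/(z-p)$, as required in Proposition 4.5.

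## References

[BPZ] A. Belavin, A. Polyakov, A. Zamolodchikov, *Infinite conformal symmetry in two-dimensional quantum field theory*, Nucl. Phys. B 241 (1984).

[CF] F. Camia, Y. Feng, *Conformal covariance of connection probabilities in the 2D critical FK-Ising model*, arXiv:2411.01467.

[Che] D. Chelkak, *Ising model and s-embeddings of planar graphs*, arXiv:2006.14559.

[CCK] D. Chelkak, D. Cimasoni, A. Kassel, *Revisiting the combinatorics of the 2D Ising model*, Ann. Inst. Henri Poincaré D 4 (2017).

[CHI15] D. Chelkak, C. Hongler, K. Izyurov, *Conformal invariance of spin correlations in the planar Ising model*, Ann. of Math. 181 (2015).

[CHI] D. Chelkak, C. Hongler, K. Izyurov, *Correlations of primary fields in the critical Ising model*, arXiv:2103.10263.

[CI] D. Chelkak, K. Izyurov, *Holomorphic spinor observables in the critical Ising model*, Comm. Math. Phys. 322 (2013).

[CIM] D. Chelkak, K. Izyurov, R. Mahfouf, *Universality of spin correlations in the Ising model on isoradial graphs*, arXiv:2104.12858.

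[CS] D. Chelkak, S. Smirnov, *Universality in the 2D Ising model and conformal invariance of fermionic observables*, Invent. Math. 189 (2012).

[Dub] J. Dubédat, *Exact bosonization of the Ising model*, arXiv:1112.4399.

[DHN] H. Duminil-Copin, C. Hongler, P. Nolin, *Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model*, Comm. Pure Appl. Math. 64 (2011).

[Hon] C. Hongler, *Conformal invariance of Ising model correlations*, PhD thesis, Université de Genève, 2010.

[HK] C. Hongler, K. Kytölä, *Ising interfaces and free boundary conditions*, J. Amer. Math. Soc. 26 (2013).

[HS] C. Hongler, S. Smirnov, *The energy density in the planar Ising model*, Acta Math. 211 (2013).

[Izy] K. Izyurov, *Smirnov's observable for free boundary conditions, interfaces and crossing probabilities*, Comm. Math. Phys. 337 (2015).

[KC] L. Kadanoff, H. Ceva, *Determination of an operator algebra for the two-dimensional Ising model*, Phys. Rev. B 3 (1971).

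[LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[Mah1] R. Mahfouf, *Universality of Ising spin correlations on critical doubly-periodic graphs*, arXiv:2510.25019.

[Mah2] R. Mahfouf, *From the planar Ising model to quasiconformal mappings*, arXiv:2512.20361.

[MW] B. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.

[Par] S. C. Park, *Convergence of fermionic observables in the massive planar FK-Ising model*, arXiv:2103.04649.

[Smi] S. Smirnov, *Conformal invariance in random cluster models. I*, Ann. of Math. 172 (2010).
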